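# The Laurent phenomenon for quivers with 2-cycles: a criterion and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Mou and Pan attached a cluster algebra to every quiver with 2-cycles and a reduced homotopy. They proved the Laurent phenomenon when the associated covering can be mutated indefinitely, and asked whether it always holds. We show that it holds if and only if certain integer vectors, which we call roots, are nonnegative. In that case positivity, sign coherence and linear independence of cluster monomials also hold. The Laurent phenomenon and the sign coherence of $g$-vectors both fail already in rank three. We also construct Laurent families which no covering can produce.

## 1. Introduction

### 1.1. Previous results

Let $Q$ be a finite loop-free quiver with vertices $1,\dots,n$. A *homotopy* $H$ is a normal subgroupoid of the fundamental groupoid $\pi(Q)$. It is *reduced* if it contains no oriented 2-cycle. Li, Liu, Mou and Pan [LLMP] defined involutive mutations of pairs $(Q,H)$ with $H$ reduced, and a cluster algebra $\mathcal A(Q,H)$. If $Q$ is 2-acyclic and $H$ is maximal, this is an ordinary cluster algebra. Its variables are then Laurent polynomials [FZ1] with nonnegative coefficients [LS, GHKK].

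To my knowledge, the best general result in the presence of 2-cycles is the following.

**Theorem** ([LLMP, Theorem 5.8]). *Suppose that the covering of $Q$ defined by $H$ is globally weakly admissible, meaning that no sequence of orbit mutations creates an arrow inside a fibre. Then the cluster variables of $\mathcal A(Q,H)$ are Laurent polynomials with nonnegative coefficients.*

Problem 6.1 of [LLMP] asks whether the Laurent phenomenon holds for every $(Q,H)$, and conjectures that it does. The sign coherence of $g$-vectors is left open at the end of their Section 5. We replace the hypothesis of their theorem by a necessary and sufficient condition, and answer both questions.

### 1.2. Patterns and roots

Let $\mathbb T_n$ be the $n$-regular tree with edges labelled $1,\dots,n$. Write $\mathbb N=\mathbb Z_{\ge0}$ and $[a]_+=\max(a,0)$.

A *pattern* assigns to each $t\in\mathbb T_n$ a matrix $P_t=(p_{ij})$ over $\mathbb N$ with zero diagonal. We put $B_t=P_t-P_t^{T}=(b_{ij})$. For each edge from $t$ to $t'$ labelled $k$, we require
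$$
p'_{ik}=p_{ki},\qquad p'_{ki}=p_{ik},\qquad b'_{ij}=b_{ij}+p_{ik}p_{kj}-p_{jk}p_{ki}\qquad(i,j\ne k). \tag{1}
$$
Every $(Q,H)$ gives a pattern, in which $p_{ij}$ counts the arrows $i\to j$.

As in [LLMP, §5], clusters $\mathbf x_t$ and coefficients $\mathbf y_t$ in a semifield $\mathbb P$ mutate by
$$
x_kx_k'=\frac{y_k\prod_i x_i^{p_{ik}}+\prod_i x_i^{p_{ki}}}{1\oplus y_k},\qquad
y_k'=y_k^{-1},\qquad y_j'=y_jy_k^{p_{kj}}(1\oplus y_k)^{-b_{kj}}, \tag{2}
$$
and $x'_j=x_j$, for $j\ne k$. A pattern is *Laurent* if, for all choices of coefficients, every cluster variable lies in $\mathbb{ZP}[\mathbf x_t^{\pm1}]$ for every $t$.

Put $\hat y_j=y_j\prod_i x_i^{b_{ij}}$. Coefficients have *full rank* if $\mathbb P=\operatorname{Trop}(z_1,\dots,z_r)$ and $\hat y_1,\dots,\hat y_n$ are algebraically independent over $\mathbb Q$. By (6) below, this does not depend on $t$. Principal coefficients have full rank, and so do trivial coefficients when $\det B_t\ne0$.

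For $u\in\mathbb Z^n$ and an edge at $t$ labelled $k$, set
$$
\operatorname{in}(u)=\sum_i p_{ik}u(i),\qquad \operatorname{out}(u)=\sum_i p_{ki}u(i).
$$
Let $\tau u$ be obtained from $u$ by replacing $u(k)$ with
$$
\min(\operatorname{in}(u),\operatorname{out}(u))-u(k).
$$
The map $\tau$ depends only on the edge. It is an involution, it preserves primitive vectors, and it interchanges $e_k$ and $-e_k$. Let $\rho$ be the involution which fixes $\pm e_k$ and agrees with $\tau$ elsewhere.

**Definition.** A *root* is a family $\alpha=(\alpha_t)_{t\in\mathbb T_n}$ in $\mathbb Z^n$ such that $\alpha_{t'}=\rho\alpha_t$ along every edge, and $\alpha_t=e_i$ for some $t$ and $i$. It is *positive* if $\alpha_t\in\mathbb N^n$ for all $t$.

A root is determined by its value at any one vertex. In an ordinary cluster algebra, the only roots are the constant families $e_1,\dots,e_n$.

### 1.3. New results

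A vector is *sign-coherent* if it lies in $\mathbb N^n\cup(-\mathbb N^n)$.

**Theorem A.** *For any pattern, the following are equivalent.*

- **(a)** *Every root is positive.*
- **(b)** *For all choices of coefficients, every cluster variable lies in $\mathbb{NP}[\mathbf x_t^{\pm1}]$ for every $t$.*
- **(c)** *For one choice of coefficients of full rank, every cluster variable lies in $\mathbb{ZP}[\mathbf x_t^{\pm1}]$ for every $t$.*
- **(d)** *For all $t_0$ and $l$, the vectors defined by $u_{t_0}=e_l$ and $u_{t'}=\tau u_t$ are all sign-coherent.*

*When these conditions hold, so do the following.*

- **(e)** *With principal coefficients at any vertex, the $F$-polynomials lie in $\mathbb N[y_1,\dots,y_n]$ and have constant term $1$. Every $c$-vector is sign-coherent. For each $l$, the $l$-th entries of the $g$-vectors of a cluster form a sign-coherent vector.*
- **(f)** *For all choices of coefficients, the distinct cluster monomials are linearly independent over $\mathbb{ZP}$.*

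Thus a pattern is Laurent exactly when its roots are positive, and the Laurent property by itself forces positivity. Conclusions (e) and (f) apply in particular under the hypothesis of [LLMP, Theorem 5.8]. The vector $-u_t$ in (d) is the $l$-th row of the denominator matrix, so (d) is the sign coherence of denominator vectors.

**Theorem B.**

1. *Let $Q=(1\rightleftarrows2\rightleftarrows3)$, let $H$ be reduced, and let $G$ be a vertex group of $\pi(Q)/H$. The pattern fails to be Laurent if and only if $G$ is cyclic of order at least $3$, finite or infinite.*
2. *Let $H$ be generated by the cycle $1\to2\to3\to2\to1$, as in [LLMP, Example 3.16]. With principal coefficients, mutation at $1,2,1,3,2,1,2,1,2,1$ in this order produces the cluster variable*
$$
\frac{x_3}{1+y_1y_2^2y_3}.
$$
*For a suitable initial seed of this pattern, the $g$-vectors are not sign-coherent. There is also a coefficient-free example of rank four with denominator $1+x_4$.*
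3. *With the trivial homotopy, there is a non-Laurent quiver with four vertices, and a non-Laurent 2-acyclic quiver with five vertices.*

Rank three is minimal. In rank two the pattern does not depend on $H$, so [LLMP, Proposition 3.26 and Theorem 5.8] apply.

**Theorem C.**

1. *Let $(Q^0,H^0)$ be any quiver with reduced homotopy. Form $Q$ by adding at least two new arrows $i\to j$ for every ordered pair $i\ne j$, and let $H$ be generated by $H^0$. Then $(Q,H)$ satisfies (a)–(f). In particular, this holds for the trivial homotopy on any quiver with $p_{ij}\ge2$ for all $i\ne j$.*
2. *Suppose that $n\ge4$ and $p_{ij}\ge2$ for all $i\ne j$. Then the pattern of the trivial homotopy on $Q$ is not the pattern of any homotopy with a globally weakly admissible covering.*

The exchange relations in part 2 therefore lie outside the scope of [LLMP, Theorem 5.8], even after a change of homotopy.

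Condition (a) concerns the whole tree. Its failure has a finite certificate, but we do not claim an algorithm which decides it for every pattern.

**Sources of ideas.** The proof of Theorem A uses an ordinary cluster algebra with one vertex for each root. The monomial substitution in Section 3 is in the spirit of the "Laurentification" of recurrences by tau functions read from singularity patterns [HHKQ, HKM]. Describing mutation by vectors in a lattice with a skew form follows [FG, GHK]. Our roots are a piecewise linear analogue of the real roots of Weyl groupoids [HY].

## 2. Preliminaries

Fix an edge from $t$ to $t'$ labelled $k$. Write $\omega(u,v)=u^TB_tv$, and $\omega'$ for the form at $t'$. Then $\omega(e_k,u)=\operatorname{out}(u)-\operatorname{in}(u)$.

Define a linear involution $L$ by $Le_k=-e_k$ and $Le_j=e_j+p_{kj}e_k$ for $j\ne k$. Both $L$ and $\tau$ change only the $k$-th coordinate, so both preserve $\omega(e_k,\cdot)$.

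**Lemma 2.1.** *For $u,v,w\in\mathbb Z^n$,*
$$
\omega'(u,v)=\omega(Lu,Lv), \tag{3}
$$
$$
L\tau u=u+[\omega(e_k,u)]_+\,e_k, \tag{4}
$$
$$
(y')^{w}=y^{Lw}(1\oplus y_k)^{-\omega(e_k,w)}, \tag{5}
$$
$$
(\hat y')^{w}=\hat y^{Lw}(1+\hat y_k)^{-\omega(e_k,w)}. \tag{6}
$$

*Proof.* For $i,j\ne k$, we have $\omega(Le_i,Le_j)=b_{ij}+p_{kj}b_{ik}+p_{ki}b_{kj}=b'_{ij}$ and $\omega(Le_i,Le_k)=-b_{ik}$. This gives (3).

The $k$-th coordinate of $L\tau u$ is $\operatorname{out}(u)-\min(\operatorname{in}(u),\operatorname{out}(u))+u(k)$, which gives (4). Formula (5) restates (2).

The exchange relation can be written as
$$
x_k'=\theta\,x_k^{-1}\prod_i x_i^{p_{ki}},\qquad \theta=\frac{1+\hat y_k}{1\oplus y_k}. \tag{7}
$$
Hence $(x')^m=x^{L^Tm}\theta^{m(k)}$ for $m\in\mathbb Z^n$. Take $m=B_{t'}w=L^TB_tLw$. Then $L^Tm=B_tLw$ and $m(k)=-\omega(e_k,w)$. Multiplying by (5) gives (6). ∎

We use the following facts about an ordinary cluster algebra with skew-symmetric exchange matrices $(\mathsf b_{\alpha\beta,t})$, cluster variables $A_{\alpha,t}$, and coefficients $Y_{\alpha,t}$ in any semifield $\mathbb P$. Initial data are written without $t$.

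**(O1)** Every cluster variable lies in $\mathbb{NP}[A_\alpha^{\pm1}]$ [FZ1, LS, GHKK].

**(O2)** Put $\hat Y_\beta=Y_\beta\prod_\alpha A_\alpha^{\mathsf b_{\alpha\beta}}$. By [FZ4, Corollary 6.3 and Proposition 3.13],
$$
A_{\alpha,t}=A^{\mathsf g_{\alpha,t}}\frac{\mathsf F_{\alpha,t}(\hat Y)}{\mathsf F_{\alpha,t}|_{\mathbb P}(Y)},\qquad
Y_{\alpha,t}=Y^{\mathsf c_{\alpha,t}}\prod_\beta \mathsf F_{\beta,t}|_{\mathbb P}(Y)^{\mathsf b_{\beta\alpha,t}}.
$$
The polynomials $\mathsf F_{\alpha,t}$ have nonnegative coefficients and constant term $1$. Each $\mathsf c_{\alpha,t}$ is sign-coherent, and so is $(\mathsf g_{\alpha,t}(\lambda))_\alpha$ for fixed $t$ and $\lambda$ [DWZ, LS, GHKK].

**(O3)** The lowest exponent of $A_\lambda$ in a cluster variable $z\ne A_\lambda$ is at most $0$. It equals $0$ if $z$ and $A_\lambda$ lie in a common cluster [CL].

**(O4)** The cluster monomials are linearly independent over $\mathbb{ZP}$ [CKLP].

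## 3. Consequences of positivity of the roots

Assume (a) throughout this section. Let $S\subset\mathbb T_n$ be a finite subtree and let $t_0\in S$. Let $I$ be the set of roots which equal a standard basis vector at some vertex of $S$. Then $|I|\le n|S|$.

For $t\in S$ and $\alpha,\beta\in I$, define
$$
\mathsf b_{\alpha\beta,t}=\alpha_t^TB_t\beta_t,\qquad Y_{\alpha,t}=y_t^{\alpha_t}.
$$
To an edge of $S$ from $t$ to $t'$ labelled $k$, attach the unique root $\gamma\in I$ with $\gamma_t=\gamma_{t'}=e_k$. Any other root has $\alpha_t\ne e_k$ by uniqueness, and $\alpha_t\neq -e_k$ by positivity. Therefore
$$
\alpha_{t'}=\tau\alpha_t\qquad(\alpha\ne\gamma). \tag{8}
$$

**Lemma 3.1.** *The pair $(\mathsf b_{t'},Y_{t'})$ is the ordinary mutation of $(\mathsf b_t,Y_t)$ at $\gamma$.*

*Proof.* By (4) and (8), $L\alpha_{t'}=\alpha_t+[\mathsf b_{\gamma\alpha}]_+\gamma_t$ for $\alpha\ne\gamma$. Also $L\gamma_{t'}=-\gamma_t$. For $\alpha,\beta\ne\gamma$, formulas (3) and (5) give
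$$
\mathsf b'_{\alpha\gamma}=-\mathsf b_{\alpha\gamma},\qquad
\mathsf b'_{\alpha\beta}=\mathsf b_{\alpha\beta}+\mathsf b_{\alpha\gamma}[\mathsf b_{\gamma\beta}]_++[-\mathsf b_{\alpha\gamma}]_+\mathsf b_{\gamma\beta},
$$
$$
Y'_\gamma=Y_\gamma^{-1},\qquad Y'_\alpha=Y_\alpha Y_\gamma^{[\mathsf b_{\gamma\alpha}]_+}(1\oplus Y_\gamma)^{-\mathsf b_{\gamma\alpha}}.
$$
These are the Fomin–Zelevinsky rules. ∎

Place independent variables $(A_\alpha)_{\alpha\in I}$ at $t_0$. Mutating at the attached roots gives an ordinary cluster $(A_{\alpha,t})_{\alpha\in I}$ at each $t\in S$.

**Proposition 3.2.** *There is an embedding $\iota$ of ambient fields, fixing $\mathbb{ZP}$, such that*
$$
\iota(x_{i,t})=\prod_{\alpha\in I}A_{\alpha,t}^{\,\alpha_t(i)}\qquad(t\in S,\ 1\le i\le n). \tag{9}
$$

*Proof.* Write $\xi_{i,t}$ for the right side of (9). Let $\lambda_i\in I$ be the root with value $e_i$ at $t_0$. The elements
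$$
\xi_{1,t_0},\dots,\xi_{n,t_0},\qquad A_\alpha\quad(\alpha\notin\{\lambda_1,\dots,\lambda_n\}) \tag{10}
$$
form a basis of the group of Laurent monomials in the $A_\alpha$. So (9) at $t_0$ defines an embedding.

It remains to check that the $\xi_{i,t}$ satisfy (2). Consider an edge labelled $k$, with attached root $\gamma$. For $i\ne k$ we have $\xi_i'=\xi_i$, since $\gamma_t(i)=0$. By (8),
$$
\xi_k\xi'_k=A_{\gamma,t}A_{\gamma,t'}\prod_{\alpha\ne\gamma}A_{\alpha,t}^{\min(\operatorname{in}\alpha_t,\operatorname{out}\alpha_t)}.
$$
Since $\mathsf b_{\alpha\gamma}=\operatorname{in}\alpha_t-\operatorname{out}\alpha_t$, the ordinary exchange relation is
$$
(1\oplus y_k)A_{\gamma,t}A_{\gamma,t'}=y_k\prod_\alpha A_{\alpha,t}^{[\operatorname{in}\alpha_t-\operatorname{out}\alpha_t]_+}+\prod_\alpha A_{\alpha,t}^{[\operatorname{out}\alpha_t-\operatorname{in}\alpha_t]_+}.
$$
Now use $\min(a,b)+[a-b]_+=a$ and $\operatorname{in}\gamma_t=\operatorname{out}\gamma_t=0$. We obtain
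$$
(1\oplus y_k)\xi_k\xi'_k=y_k\prod_\alpha A_{\alpha,t}^{\operatorname{in}\alpha_t}+\prod_\alpha A_{\alpha,t}^{\operatorname{out}\alpha_t}
=y_k\prod_i\xi_i^{p_{ik}}+\prod_i\xi_i^{p_{ki}}.\qquad∎
$$

In each argument below, take $S$ large enough to contain the finitely many vertices involved.

**Proof of (a)⇒(b).** The exponents in (9) are nonnegative. By (O1), $\iota(x_{i,t})$ is a Laurent polynomial over $\mathbb{NP}$ in the $A_\alpha$, hence in the independent variables (10). It is also a rational function of $\xi_{1,t_0},\dots,\xi_{n,t_0}$ alone. So it does not involve the other variables in (10), and $x_{i,t}\in\mathbb{NP}[\mathbf x_{t_0}^{\pm1}]$. The vertex $t_0$ was arbitrary. ∎

This argument also shows that $x_{i,t}$ is recovered from $\iota(x_{i,t})$ by setting $A_{\lambda_i}=x_{i,t_0}$ and all other $A_\alpha=1$.

**Proof of (a)⇒(d).** Take trivial coefficients, and let $v$ be the order of vanishing in $A_{\lambda_l}$. For subtraction-free rational functions, $v(f+g)=\min(v(f),v(g))$. So the vector $(v(\iota x_{i,t}))_i$ evolves by $\tau$. It equals $e_l$ at $t_0$, and hence equals $u_t$ at $t$. By (9),
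$$
u_t=\sum_{\alpha\in I}v(A_{\alpha,t})\,\alpha_t.
$$
If the ordinary cluster at $t$ contains $A_{\lambda_l}$, then (O3) shows that $u_t$ is one of the vectors $\alpha_t\in\mathbb N^n$. Otherwise every $v(A_{\alpha,t})$ is nonpositive, and $u_t\in-\mathbb N^n$. ∎

**Proof of (e).** Take principal coefficients at $t_0$. The $F$-polynomials are obtained by setting the initial cluster variables to $1$. The $c$-vectors are the exponent vectors of the $y_{k,t}$. The $g$-vectors are degrees for the grading with $\deg x_i=e_i$ and $\deg\hat y_j=0$.

Each $Y_\beta=y^{\beta_{t_0}}$ is a nonconstant monomial with nonnegative exponents. Hence $\mathsf F_{\alpha,t}|_{\mathbb P}(Y)=1$. Also $\hat Y_\beta=\iota(\hat y^{\beta_{t_0}})$. By (9) and (O2),
$$
x_{i,t}=x^{g_{i,t}}\prod_{\alpha\in I}\mathsf F_{\alpha,t}\big((\hat y^{\beta_{t_0}})_{\beta\in I}\big)^{\alpha_t(i)},
\qquad g_{i,t}(l)=\sum_{\alpha\in I}\alpha_t(i)\,\mathsf g_{\alpha,t}(\lambda_l).
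$$
The assertions about $F$-polynomials and $g$-vectors follow from (O2).

Finally, let $\gamma$ be the root with $\gamma_t=e_k$. Then $y_{k,t}=Y_{\gamma,t}$ has exponent vector $\sum_\beta\mathsf c_{\gamma,t}(\beta)\,\beta_{t_0}$, which is sign-coherent. ∎

**Proof of (f).** The injective $\mathbb{ZP}$-linear map $\iota$ sends distinct cluster monomials at vertices of $S$ to distinct ordinary cluster monomials. Apply (O4). ∎

## 4. Necessity

The implication (b)⇒(c) is immediate. To finish Theorem A, we assume that (a) fails and show that (c) and (d) fail.

Choose a root $\alpha$ and a path $t_0,\dots,t_m$ such that $\alpha_{t_0}=e_l$ for some $l$ and $\alpha_{t_m}\notin\mathbb N^n$, with $m$ minimal. Let $k_1,\dots,k_m$ be the edge labels, and write $\alpha_s=\alpha_{t_s}$.

By minimality, $\alpha_{s-1}\in\mathbb N^n$ and $\alpha_{s-1}\ne e_{k_s}$ for $1\le s\le m$. Since $\alpha_{s-1}$ is primitive,
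$$
\alpha_{s-1}\text{ and }e_{k_s}\text{ are linearly independent},\qquad \alpha_s=\tau\alpha_{s-1}. \tag{11}
$$
The vector $\alpha_m$ has a negative $k_m$-th coordinate. By (11) it also has a positive coordinate. **Thus (d) fails.**

Now fix coefficients of full rank. We construct a valuation whose values on the clusters are the vectors $\alpha_s$. The main point is to exclude cancellation in the exchange relations.

Let $t_{-1}$ be the neighbour of $t_0$ in direction $l$, and put
$$
\mathcal L=\mathbb Q[z_1^{\pm1},\dots,z_r^{\pm1},\mathbf x_{t_{-1}}^{\pm1}],\qquad \varpi=1+\hat y_{l,t_{-1}}.
$$
The Laurent monomial $\hat y_{l,t_{-1}}$ is nonconstant, so $\varpi$ is not a unit. It is squarefree, because one of its partial derivatives is a unit.

Let $v$ be the valuation defined by a prime factor of $\varpi$, and let $K$ be its residue field. Then $v\ge0$ on $\mathcal L$, $v(\varpi)=1$, and $v(\mathbb P)=0$. For a nonzero rational function $h$, let $\operatorname{lc}(h)\in K^\times$ be the residue of $h\varpi^{-v(h)}$. This map is multiplicative. Set
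$$
\eta_{j,s}=\operatorname{lc}(\hat y_{j,t_s}),\qquad K_s=\mathbb Q(\eta_{1,s},\dots,\eta_{n,s}).
$$

The field $K$ has transcendence degree $n+r-1$ over $\mathbb Q$. By full rank, we can add $r$ Laurent monomials to the $\hat y_{j,t_{-1}}$ so as to generate a subgroup of finite index in the group of Laurent monomials. The field $K$ is algebraic over the field generated by the residues of these $n+r$ monomials. Therefore
$$
\operatorname{trdeg}_{\mathbb Q}K_{-1}\ge n-1. \tag{12}
$$

**Lemma 4.1.** *For $0\le s\le m$,*
$$
v(x_{i,t_s})=\alpha_s(i)\ \text{ for all } i,\qquad K_s=K_{-1},\qquad \prod_j\eta_{j,s}^{\alpha_s(j)}=-1.
$$

*Proof.* By (7), $v(x_{i,t_0})=\delta_{il}$. We have $\eta_{l,-1}=-1$ and $\operatorname{lc}(\varpi)=1$. So (6) gives $\eta_{l,0}=-1$ and $\eta_{j,0}=\pm\eta_{j,-1}$ for $j\neq l$. This proves the case $s=0$.

Assume the assertions for some $s<m$. Put $k=k_{s+1}$, drop the index $s$, and use primes for $s+1$.

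First, $\eta_k\ne-1$. Otherwise $\eta^{2e_k}=\eta^{2\alpha}=1$. By (11) these two monomial relations are independent, so $\operatorname{trdeg}K_s\le n-2$. This contradicts (12).

Put $b=\omega(e_k,\alpha)=\operatorname{out}\alpha-\operatorname{in}\alpha$. Then $v(\hat y_k)=\omega(\alpha,e_k)=-b$. Since $\eta_k\ne-1$,
$$
v(1+\hat y_k)=\min(0,-b),\qquad
\kappa:=\operatorname{lc}(1+\hat y_k)=
\begin{cases}\eta_k,&b>0,\\ 1+\eta_k,&b=0,\\ 1,&b<0.\end{cases}
$$
By (7),
$$
v(x_k')=-\alpha(k)+\operatorname{out}\alpha+\min(0,-b)=(\tau\alpha)(k).
$$
This is the first assertion.

By (6), $(\eta')^w=\eta^{Lw}\kappa^{-\omega(e_k,w)}$ for all $w$. Since $\eta_k'=\eta_k^{-1}$ and $\kappa\in\mathbb Q(\eta_k)^\times$, we get $K_{s+1}=K_s$. Finally, (4) gives
$$
(\eta')^{\tau\alpha}=\eta^\alpha\,\eta_k^{[b]_+}\kappa^{-b}=\eta^\alpha=-1.\qquad∎
$$

It follows that $v(x_{k_m,t_m})<0$. So this cluster variable does not lie in $\mathcal L$, and **(c) fails**. Theorem A is proved. ∎

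## 5. Counterexamples

### 5.1. Weights

From now on we compose walks from left to right. The groupoid $\mathcal G=\pi(Q)/H$ is invariant under mutation [LLMP, Remark 3.13]. Thus every arrow of every mutated quiver has a *weight* in $\mathcal G$; compare [IK].

In these terms, mutation at $k$ [LLMP, Definitions 3.8–3.10] is as follows.

1. For arrows $i\to k\to j$ of weights $a,b$, with $i\ne j$, add an arrow $i\to j$ of weight $ab$.
2. Reverse the arrows at $k$ and invert their weights.
3. Delete a maximal collection of disjoint pairs of opposite arrows with mutually inverse weights.

These rules commute with restriction to a full subquiver containing $k$.

### 5.2. The quiver $1\rightleftarrows2\rightleftarrows3$

Call $i\rightleftarrows k\rightleftarrows j$ a *chain with centre $k$*. Denote its weights by
$$
a:i\to k,\qquad b:k\to j,\qquad c:j\to k,\qquad d:k\to i.
$$
Its *pair* is $(g,h)=(da,bc)$. Both entries are nontrivial because the homotopy is reduced. The mutations are as follows.

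**(M1)** Mutation at $i$ or $j$ gives a chain with centre $k$ and pair $(g^{-1},h)$ or $(g,h^{-1})$, respectively.

**(M2)** Mutation at $k$ creates arrows $ab:i\to j$ and $cd:j\to i$. These cancel exactly when $hg=1$, and we then get a chain with pair $(g^{-1},h^{-1})$. Otherwise we get a *triangle*, with one 2-cycle on each side.

**(M3)** Mutating this triangle at $k$ restores the chain. Mutating it at $i$ creates arrows of weights $a^{-1}(ab)=b$ and $(cd)d^{-1}=c$. These cancel the arrows $b^{-1}$ and $c^{-1}$. The result is a chain with centre $i$, whose pair $(ad,(abcd)^{-1})$ is conjugate to $(g,(hg)^{-1})$. Mutation at $j$ is symmetric.

Hence every quiver in the pattern is a chain or a triangle. The initial pair generates the vertex group, so the pair of every chain does too.

**Proof of Theorem B(2).** We treat any chain with centre $2$ such that $hg=1$ and $g^2\ne1$. This includes the stated example, where $g$ has infinite order.

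All matrices $P_t$ are symmetric. Take principal coefficients and write $y_{j,t}=y^{c_j}$. Then (2) becomes
$$
c'_k=-c_k,\qquad c'_j=c_j+p_{kj}c_k\quad(j\neq k),\qquad
x_kx'_k=\frac{1+y^{c_k}}{1\oplus y^{c_k}}\prod_jx_j^{p_{kj}}.
$$
Abbreviate a vector $(p,q,r)\in\mathbb N^3$ by $pqr$, and put $[pqr]=1+y_1^py_2^qy_3^r$. If $c_k=\pm pqr$, the fraction above equals $[pqr]$.

Each row of the table describes the seed after the indicated mutation. The third column gives the weights of the 2-cycles on the sides $12,23,13$, as exponents of $g$. A dot means that the side is absent. This column follows from (M1)–(M3), using only $g\neq1$ and $g^2\ne1$.

| Step | $k$ | 2-cycles | $c_1,\ c_2,\ c_3$ | New variable |
|---|---|---|---|---|
| 0 | | $1,-1,\cdot$ | $100,\ 010,\ 001$ | |
| 1 | 1 | $-1,-1,\cdot$ | $-100,\ 110,\ 001$ | $[100]\,x_2/x_1$ |
| 2 | 2 | $1,1,-2$ | $010,\ -110,\ 111$ | $[100][110]\,x_3/x_1$ |
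| 3 | 1 | $-1,\cdot,2$ | $-010,\ -100,\ 121$ | $[010][110]\,x_3^2/x_2$ |
| 4 | 3 | $-1,\cdot,-2$ | $111,\ -100,\ -121$ | $[010][110][121]\,x_3/x_2$ |
| 5 | 2 | $1,\cdot,-2$ | $011,\ 100,\ -121$ | $[010]\,x_1x_3/x_2$ |
| 6 | 1 | $-1,-1,2$ | $-011,\ 111,\ -110$ | $[010][011][121]\,x_1/x_2$ |
| 7 | 2 | $1,1,\cdot$ | $100,\ -111,\ 001$ | $[010][011][110][111][121]^2/x_2$ |
| 8 | 1 | $-1,1,\cdot$ | $-100,\ -011,\ 001$ | $[100][110][111][121]/x_1$ |
| 9 | 2 | $1,-1,\cdot$ | $-111,\ 011,\ -010$ | $[100][110]\,x_3/x_1$ |
| 10 | 1 | $-1,-1,\cdot$ | $111,\ -100,\ -010$ | $x_3/[121]$ |

The last entry is the asserted variable.

Now take principal coefficients at step 5 instead. Since $B=0$, the coefficients have degree zero, and the $g$-vectors satisfy $g'_k=-g_k+\sum_jp_{kj}g_j$. At steps $5,\dots,10$, the third entries of the three $g$-vectors are
$$
(0,0,1),\quad(1,0,1),\quad(1,2,1),\quad(1,2,1),\quad(1,0,1),\quad(-1,0,1).
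$$
The last vector is not sign-coherent.

For the coefficient-free example, add a vertex $4$ and one arrow $4\to3$ at step 0, with no new relations. For distinct $j,k\le3$, formula (1) gives $b'_{4k}=-b_{4k}$ and $b'_{4j}=b_{4j}+p_{kj}b_{4k}$. So $b_{4j}$ is the third entry of $c_j$ throughout the table.

Up to powers of $x_4$, the exchange relations are therefore those above with $(y_1,y_2,y_3)=(1,1,x_4)$. The last variable is $x_4^{e}x_3/(1+x_4)$ for some $e\in\mathbb Z$. ∎

**Proof of Theorem B(1).** The group $G$ is nontrivial, so there are three cases.

*Suppose that $G$ has order two.* Then $hg=1$ for every chain, and the matrix $P_t$ is constant. The maps $\tau$ are the simple reflections of type $A_3$. The maps $\rho$ preserve the six positive roots of $A_3$, so (a) holds.

*Suppose that $G$ is not cyclic.* Then $hg\ne1$ for every chain. Assign to a triangle the set $\{0,1\}^3\setminus\{0\}$. Assign to a chain with centre $k$ the set
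$$
\{100,\ 010,\ 001,\ 110,\ 011,\ 111,\ 121\},
$$
written in the coordinate order $i,k,j$.

The map $\rho$ at the end $i$ interchanges $010$ with $110$, and $011$ with $111$. It fixes the other three vectors. The other end is symmetric. The map $\rho$ at the centre sends the displayed list to
$$
110,\ 010,\ 011,\ 100,\ 001,\ 111,\ 101,
$$
which is the set assigned to the triangle. Every edge of $\mathbb T_3$ has a chain at one end, so all the maps $\rho$ respect these sets. The sets contain the standard basis vectors, and (a) follows.

*Suppose that $G$ is cyclic of order at least three.* Write $G=\mathbb Z/N$, where $N=0$ or $N\ge3$. Among all chains in the pattern and all integer representatives $(r,s)$ of their pairs, minimize $|r|+|s|$. By (M1) and symmetry, we may assume $0<r\le-s$.

If $r+s\ne0$ in $G$, then (M2) and (M3) give a chain with pair $(r,-r-s)$. This contradicts minimality. So $r+s=0$ in $G$. Then $r$ generates $G$, and hence $2r\ne0$ in $G$. The table above, started at this chain, shows that the pattern is not Laurent. ∎

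### 5.3. The trivial homotopy

**Proof of Theorem B(3).** Take the quiver with arrows $1\rightleftarrows2$ and $3\to1\to4$. Its fundamental group is $\mathbb Z$. For the trivial homotopy we may therefore use additive integer weights, with weight $1$ on $1\to2$ and weight $0$ on the other arrows.

Write $ij^{w}$ for an arrow $i\to j$ of weight $w$. Mutation at $1,2,1,2,1$ gives:

| Vertex | Arrows | $\alpha_t$ |
|---|---|---|
| $t_0$ | $12^1,\ 21^0,\ 31^0,\ 14^0$ | $(0,0,1,1)$ |
| $t_1$ | $12^0,\ 21^{-1},\ 13^0,\ 41^0,\ 24^0,\ 32^1,\ 34^0$ | $(1,0,1,1)$ |
| $t_2$ | $12^1,\ 21^0,\ 23^{-1},\ 42^0,\ 34^0,\ 34^1$ | $(1,2,1,1)$ |
| $t_3$ | $12^0,\ 21^{-1},\ 23^{-1},\ 42^0,\ 34^0,\ 34^1$ | $(1,2,1,1)$ |
| $t_4$ | $12^1,\ 21^0,\ 32^1,\ 24^0,\ 13^{-1},\ 41^{-1},\ 34^0$ | $(1,0,1,1)$ |
| $t_5$ | $12^0,\ 21^{-1},\ 31^1,\ 14^1,\ 34^0,\ 43^{-2}$ | $(0,0,1,1)$ |

Let $\alpha$ be the root which equals $e_4$ at the neighbour of $t_5$ in direction $3$. The 2-cycle $3\rightleftarrows4$ gives $\alpha_{t_5}=e_3+e_4$. Reading upwards gives the rest of the last column.

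At $t_0$ the vertex $3$ is a source. So at the neighbour of $t_0$ in direction $3$, the root has value $(0,0,-1,1)$. By Theorem A, the pattern is not Laurent.

For a 2-acyclic example, replace $1\to2$ by $1\to5\to2$. After mutation at $5$, the full weighted subquiver on $1,2,3,4$ is the one at $t_0$. The same computation applies, with fifth coordinate zero. ∎

## 6. Laurent patterns beyond coverings

**Lemma 6.1.** *If $p_{ij}\ge2$ for all $i\ne j$ at every vertex of a pattern, then every root is positive.*

*Proof.* Otherwise take the minimal path of Section 4, and put $k_0=l$. Then $k_{s+1}\ne k_s$ for $0\le s<m$. We show by induction that $\alpha_s\in\mathbb N^n$ and that $\alpha_s(k_s)$ is a largest coordinate. This holds for $s=0$. The inductive step is
$$
\alpha_{s+1}(k_{s+1})\ge2\alpha_s(k_s)-\alpha_s(k_{s+1})\ge\alpha_s(k_s).
$$
So $\alpha_m\in\mathbb N^n$, a contradiction. ∎

To count arrows we use formal integer combinations of morphisms of $\mathcal G$. Let $X\mapsto X^*$ be the linear extension of inversion. For $i\ne j$, let $M_{ij}^+$ be the sum of the weights of the arrows $i\to j$. Put
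$$
M^-_{ij}=(M^+_{ji})^*,\qquad M_{ij}=M^+_{ij}-M^-_{ij}.
$$
Reducedness says that $M^+_{ij}$ and $M^-_{ij}$ have disjoint supports. They are therefore the positive and negative parts of $M_{ij}$. Mutation at $k$ changes the signs of $M_{ik}$ and $M_{ki}$, and
$$
M'_{ij}=M_{ij}+M^+_{ik}M^+_{kj}-M^-_{ik}M^-_{kj}\qquad(i,j,k\text{ distinct}). \tag{13}
$$

### 6.1. Proof of Theorem C(1)

The groupoid $\mathcal G$ is obtained from $\pi(Q^0)/H^0$ by freely adjoining the new arrows. In particular, $H$ is reduced. Let $\phi$ be the functor from $\mathcal G$ to the free group on the new arrows which sends all old arrows to $1$.

At a given seed, let $\ell_{ij}=\ell_{ji}$ be the largest length of a reduced word $\phi(g)$ with $g$ in the support of $M_{ij}$. Let $W_{ij}^\pm$ be the set of words of that length which come from $M_{ij}^\pm$. Call the seed *good* if, for all $i\ne j$:

- $W_{ij}^+$ and $W_{ij}^-$ are disjoint;
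- each of them contains two words with different first letters and different last letters.

A good seed has $p_{ij}\ge2$ and $\ell_{ij}\ge1$ for all $i\neq j$. The initial seed is good, with all $\ell_{ij}=1$.

**Claim.** *Suppose that a seed is good, and that*
$$
\ell_{ik}+\ell_{kj}>\ell_{ij}\qquad\text{for all distinct } i,j\ne k. \tag{14}
$$
*Then its mutation at $k$ is good, with $\ell'_{ik}=\ell_{ik}$ and $\ell'_{ij}=\ell_{ik}+\ell_{kj}$.*

For pairs containing $k$, mutation only interchanges $W^+$ and $W^-$. For the other pairs, consider the terms in (13) whose images have length $\ell_{ik}+\ell_{kj}$. No longer terms occur, and by (14) none of these terms comes from $M_{ij}$.

Their images are exactly the reduced concatenations $uv$ with $u\in W_{ik}^\epsilon$ and $v\in W_{kj}^\epsilon$, where $\epsilon$ is the sign of the term. Such a word determines its prefix $u$, and hence determines $\epsilon$. So none of these terms cancel, and the two signs give disjoint sets of words.

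Choose $u,u'\in W^\epsilon_{ik}$ and $v,v'\in W^\epsilon_{kj}$ as in the definition of goodness. If $uv$ or $u'v'$ is not reduced, then both $uv'$ and $u'v$ are reduced. Thus one of the pairs $\{uv,u'v'\}$ and $\{uv',u'v\}$ consists of reduced words. Its two words have different first letters and different last letters. This proves the claim.

Condition (14) holds for every $k$ at the initial seed. After an application of the claim at a vertex $r$, we have $\ell_{ij}=\ell_{ir}+\ell_{rj}$ for all $i\ne j$, with the convention $\ell_{rr}=0$. For $k\ne r$ and distinct $i,j\ne k$, this gives
$$
\ell_{ik}+\ell_{kj}=\ell_{ij}+2\ell_{kr}>\ell_{ij}.
$$
By induction on the distance from the initial vertex, every seed is good. Lemma 6.1 and Theorem A complete the proof. ∎

### 6.2. Proof of Theorem C(2)

We first compute, for the trivial homotopy, the effect of mutation at $1,2,3,4$. Here the weights are reduced walks in $Q$.

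Let $U_{ij}$ be the sum of the arrows $i\to j$ of $Q$, and let $V_{ij}=U_{ji}^*$. A bar over an expression means that the letters $U$ and $V$ are interchanged. Inequalities are coefficientwise.

If $X$ is a sum of at least two walks with the same endpoints, then $XX^*\ge2\cdot1$. We use this repeatedly. Each inequality below also holds with bars, by the same proof.

*After mutation at 1.* For distinct $i,j\ge2$,
$$
M_{i1}=V_{i1}-U_{i1},\qquad M_{ij}=S_{ij}-\bar S_{ij},\qquad S_{ij}=U_{ij}+U_{i1}U_{1j}.
$$
Note that $\bar S_{ij}=S_{ji}^*$.

*After mutation at 2.* For $\{i,j\}=\{3,4\}$, formula (13) gives
$$
M_{2j}=\bar S_{2j}-S_{2j},\qquad M_{ij}=R_{ij}-\bar R_{ij},\qquad M_{i1}=T_i-\bar T_i,
$$
where
$$
R_{ij}=S_{ij}+S_{i2}S_{2j},\qquad
T_i=U_{i2}V_{21}+U_{i1}(U_{12}V_{21}-1)\ge U_{i1}.
$$
The walks in $R_{ij}$ and $T_i$ begin with an arrow, and those in $\bar R_{ij}$ and $\bar T_i$ begin with an inverse arrow. So these are the decompositions into positive and negative parts.

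*After mutation at 3.* We get $M_{41}=N-\bar N$ and $M_{24}=Z-\bar Z$, where
$$
N=T_4+R_{43}T_3\ge U_{41},
$$
$$
Z=\bar S_{23}R_{34}-S_{24}=\bar S_{23}S_{34}+(\bar S_{23}S_{32}-1)S_{24}.
$$
Both summands in the last expression are nonnegative. They give, respectively,
$$
Z\ge V_{21}V_{13}U_{31}U_{14}\ge V_{21}U_{14},\qquad Z\ge S_{24}\ge U_{21}U_{14}.
$$
Every walk in $N$ or $Z$ has exactly one letter incident with vertex $4$, and that letter is an arrow. In $\bar N$ and $\bar Z$ it is an inverse arrow. So these are again the positive and negative parts.

*After mutation at 4.* We get
$$
M'_{21}=M_{21}+ZN-\bar Z\bar N.
$$
The walks in $M_{21}$ avoid vertex $4$. Those in $ZN$ pass through it once, along two arrows. Those in $\bar Z\bar N$ pass through it once, along two inverse arrows. The three supports are therefore disjoint, and
$$
(M'_{21})^+\ge U_{21}U_{14}U_{41},\qquad (M'_{21})^-\ge U_{21}V_{14}V_{41}. \tag{15}
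$$

Now suppose that a reduced homotopy $H$ on $Q$ has the same pattern as the trivial homotopy. Let $\psi:\pi(Q)\to\pi(Q)/H$ be the quotient map. We claim that at every seed the elements $M^\pm_{ij}$ for $H$ are the images under $\psi$ of those for the trivial homotopy.

This holds initially. If it holds before a mutation, then (13) shows that the new entry for $H$ is $\psi(M_{ij}^+)-\psi(M_{ij}^-)$. Any cancellation in this difference would lower the number of arrows. Since the patterns agree, there is none, and the claim follows. In particular, $\psi(M_{ij}^+)$ and $\psi(M_{ij}^-)$ always have disjoint supports.

Suppose finally that the covering defined by $H$ remains weakly admissible after orbit mutation at $4$. Then for any two vertices over $1$, the paths of length two joining them through the fibre over $4$ are equally numerous in the two directions. This says that
$$
\psi(U_{14}U_{41})=\psi(U_{14}U_{41})^*=\psi(V_{14}V_{41}).
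$$
The two right sides in (15) then have the same nonzero image under $\psi$, which contradicts disjointness. So the covering is not globally weakly admissible. ∎

## References

- **[CL]** P. Cao and F. Li, *The enough $g$-pairs property and denominator vectors of cluster algebras*, Math. Ann. 377 (2020); arXiv:1803.05281.
- **[CKLP]** G. Cerulli Irelli, B. Keller, D. Labardini-Fragoso and P.-G. Plamondon, *Linear independence of cluster monomials for skew-symmetric cluster algebras*, Compos. Math. 149 (2013); arXiv:1203.1307.
- **[DWZ]** H. Derksen, J. Weyman and A. Zelevinsky, *Quivers with potentials and their representations II: applications to cluster algebras*, J. Amer. Math. Soc. 23 (2010).
- **[FG]** V. Fock and A. Goncharov, *Cluster ensembles, quantization and the dilogarithm*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
- **[FZ1]** S. Fomin and A. Zelevinsky, *Cluster algebras I: Foundations*, J. Amer. Math. Soc. 15 (2002).
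- **[FZ4]** S. Fomin and A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007).
- **[GHK]** M. Gross, P. Hacking and S. Keel, *Birational geometry of cluster algebras*, Algebr. Geom. 2 (2015).
- **[GHKK]** M. Gross, P. Hacking, S. Keel and M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).
- **[HHKQ]** K. Hamad, A. Hone, P. van der Kamp and G. Quispel, *QRT maps and related Laurent systems*, arXiv:1702.07047.
- **[HKM]** A. Hone, W. Kim and T. Mase, *New cluster algebras from old: integrability beyond Zamolodchikov periodicity*, arXiv:2403.00721.
- **[HY]** I. Heckenberger and H. Yamane, *A generalization of Coxeter groups, root systems, and Matsumoto's theorem*, Math. Z. 259 (2008).
- **[IK]** K. Igusa and M. Kim, *Weighted quivers*, arXiv:1803.03582.
- **[LLMP]** F. Li, S. Liu, L. Mou and J. Pan, *Mutations of quivers with 2-cycles*, arXiv:2508.15022.
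- **[LS]** K. Lee and R. Schiffler, *Positivity for cluster algebras*, Ann. of Math. 182 (2015).
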